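# Unknotted Reeb orbits without nondegeneracy, and Liouville cobordisms to lens spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cioba and Wendl proved that if a contact 3-manifold has a Liouville cobordism to the tight 3-sphere, then every nondegenerate contact form on it has an unknotted Reeb orbit with self-linking number −1 and index 2 or 3. We allow any standard lens space in place of the sphere, and we allow degenerate contact forms. We obtain a rationally unknotted orbit satisfying a sharp period bound. It has rotation number 1 unless it bounds a disk-like global surface of section. In particular, every dynamically convex Reeb flow on a standard lens space has such a section. For cobordisms to the sphere, we improve "index 2 or 3" to "index 2" unless the manifold is the tight sphere. We also show that the Cioba–Wendl theorem fails for degenerate forms in general, but that unknotted orbits persist when there is no lens space summand.

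## 1. Introduction

Throughout, $M$ is a closed, connected, nonempty 3-manifold with contact form $\alpha$, and $\xi=\ker\alpha$. A *Liouville cobordism from $(M,\alpha)$ to $(M_+,\alpha_+)$* is a compact exact symplectic manifold $(W,d\lambda)$ with concave boundary $M$ and convex boundary $M_+$, on which $\lambda$ restricts to $\alpha$ and $\alpha_+$. If one exists, then one exists for a small constant multiple of any other contact form for $\xi$.

Let $\gamma$ be a simple closed Reeb orbit, of period $T(\gamma)$. A *$p$-disk* for $\gamma$ is an immersion $f:\mathbb D\to M$ that embeds the interior into $M\setminus\gamma$ and has boundary $\gamma^p$. Trivialize $f^*\xi$. In this trivialization, let $\operatorname{wind}(f)$ be the winding number along $\partial\mathbb D$ of the radial derivative of $f$, projected to $\xi$. Let $\rho(\gamma^p;f)$ be the rotation number of the linearized flow. The rational self-linking number is $-\operatorname{wind}(f)/p$.

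We call $\gamma$ a **$p$-Hopf orbit** if it has a $p$-disk with self-linking number $-1/p$. We then write $\rho(\gamma^p)$ for the rotation number with respect to such a disk. Thus a 1-Hopf orbit is an unknotted orbit with self-linking number −1. For nondegenerate orbits, $\rho=1$ means $\mu_{CZ}=2$, and $\rho>1$ means $\mu_{CZ}\ge3$.

We count $S^3$ as a lens space. A *lens summand* is a connected summand $L(p,q)$ with $p\ge2$.

### Previous results

- Hofer, Wysocki and Zehnder proved that every Reeb flow on $S^3$ has a 1-Hopf orbit [HWZ3]. In the dynamically convex case they found a disk-like global surface of section [HWZ4].
- Cioba and Wendl [CW, Theorem 1.1] proved that if $(M,\xi)$ has a Liouville cobordism to $(S^3,\xi_{\rm std})$, then every **nondegenerate** contact form has a 1-Hopf orbit of index 2 or 3. They point out that it is unclear whether unknottedness survives in a degenerate limit.
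- On standard lens spaces $L(p,q)$, existence of $p$-Hopf orbits has been studied for **dynamically convex** forms. Hryniewicz and Salomão treated $L(2,1)$ [HS], Schneider treated $L(p,1)$ [Sch], and Shibata treated $L(p,p-1)$ [Shi]. The case of general $(p,q)$ is posed as a question in [Sch] and [Shi, Question 1.10].
- Period bounds are known for contractible orbits at the concave end of a cobordism to $S^3$ [GZ], and for Hopf orbits on dynamically convex spheres [Ed].

### New results

Let $G=\mathbb Z/n$, $n\ge1$, act on $\mathbb C^2$ by $(z_1,z_2)\mapsto(e^{2\pi i/n}z_1,e^{2\pi iq/n}z_2)$, where $\gcd(n,q)=1$. Let $X$ be a compact $G$-invariant star-shaped domain. The standard Liouville form $\lambda_0$ induces a contact form $\alpha_X$ on $\partial X/G=L(n,q)$. Every contact form for the standard contact structure arises in this way. Put
$$A(X)=\max_X\pi|z_1|^2 .$$

**Theorem A.** *Suppose there is a Liouville cobordism from $(M,\alpha)$ to $(L(n,q),\alpha_X)$, where $\alpha$ may be degenerate. Then for some $p\ge1$ there is a $p$-Hopf orbit $\gamma$ with $pT(\gamma)\le A(X)$ such that one of the following holds.*

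*(a) $\rho(\gamma^p)=1$.*

*(b) $\rho(\gamma^p)>1$, $(M,\xi)$ is a standard lens space of order $p$, and $\gamma$ binds a rational open book whose pages are disk-like global surfaces of section.*

The period bound is attained by quotients of irrational ellipsoids. The hypothesis holds, for example, for boundaries of Liouville subdomains of $T^*S^2$, $T^*\mathbb{RP}^2$ and the $A_k$ Milnor fibres.

Dynamical convexity says that every contractible orbit has $\rho>1$, which excludes (a). This answers the question of Schneider and Shibata.

**Corollary 1.** *Every dynamically convex contact form on any standard lens space $L(p,q)$ has a $p$-Hopf orbit bounding a rational disk-like global surface of section.*

The next corollary shows that no other spherical space form can replace $L(n,q)$ in Theorem A.

**Corollary 2.** *Suppose the Reeb flow of $\alpha$ is a circle action and $M$ is not a lens space. Then no orbit has a $p$-disk, so $(M,\xi)$ has no Liouville cobordism to a standard lens space. This applies to the link of every non-cyclic quotient surface singularity.*

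Indeed, the exterior of an orbit is Seifert fibred, so it has compressible boundary only if it is a solid torus.

In the setting of [CW] we prove more.

**Theorem B.** *Suppose $(M,\xi)$ has a Liouville cobordism to $(S^3,\xi_{\rm std})$.*

1. *If $\alpha$ is nondegenerate, then either it has a 1-Hopf orbit of index 2, or $(M,\xi)\cong(S^3,\xi_{\rm std})$ and a 1-Hopf orbit of index 3 bounds a disk-like global surface of section.*
2. *If $M$ has no lens summand, then Theorem A holds with $p=1$. So every contact form has an unknotted orbit with self-linking number −1. The hypothesis is automatic if $(M,\xi)$ is Liouville fillable.*

**Corollary 3.** *Every closed connected hypersurface of restricted contact type in $\mathbb C^2$ that lies in $\{\pi|z_1|^2<A\}$ carries an unknotted closed characteristic with self-linking number −1 and action less than $A$.*

The hypothesis in Theorem B(2) cannot be omitted.

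**Theorem C.** *For each $p\ge2$ there is a pair $(M,\alpha)$, with $(M,\xi)$ Stein cobordant to $(S^3,\xi_{\rm std})$, such that no closed orbit has a $p'$-disk with $p'\neq p$. In particular, no closed orbit is unknotted.*

The main new tool is Lemma 3.1. It uses only disjointness of planes and symmetry of linking numbers, so multiple covers of negative index cause no difficulty. Section 4 adapts the ruled-surface technique of Gromov and McDuff to an orbifold; compare [Ch]. Section 5 follows the method of [HWZ2, Hr, HLS]. Section 6 treats degenerate limits.

## 2. Preliminaries

### Knots

Disjoint rationally nullhomologous knots have a symmetric linking number $\operatorname{lk}\in\mathbb Q$. It can be computed with any rational bounding chain.

Let $\gamma$ be rationally nullhomologous, with exterior $E(\gamma)$. By the loop theorem, $\gamma$ has a $p$-disk for some $p$ if and only if $\partial E(\gamma)$ is not $\pi_1$-injective. In that case
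$$E(\gamma)=V\# M',\qquad M=L\# M',$$
where $V$ is a solid torus and $L$ is a lens space of order $p$ with core $\gamma$. In particular, $p$ is the order of $\gamma$ in $H_1(M)$.

For a framing $\tau$ of a rationally nullhomologous simple orbit $\gamma$, let $\theta_\tau$ be the rotation number over one period. Let $\ell_\tau$ be the linking number of $\gamma$ with its $\tau$-pushoff. The sum
$$\phi(\gamma)=\theta_\tau+\ell_\tau$$
does not depend on $\tau$.

A $p$-disk $f$ meets $\partial E(\gamma)$ in a curve of class $(p,c)$ in longitude–meridian coordinates. Here $\gcd(p,c)=1$ and $\ell_\tau=-c/p$. Since $\rho(\gamma^p;f)-\operatorname{wind}(f)=p\theta_\tau-c$, we get
$$\rho(\gamma^p;f)=\operatorname{wind}(f)+p\,\phi(\gamma).\tag{1}$$
So a $p$-Hopf orbit has $\rho(\gamma^p)=1+p\phi(\gamma)$.

### Holomorphic planes

Until the end of Section 5, $\alpha$ is nondegenerate. We use an admissible almost complex structure $J$ on the completion $\overline W$, and the corresponding translation-invariant one on $\mathbb R\times M$, as in [CW, §2.1]. No genericity is assumed.

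A *plane* is a nonconstant finite energy $J$-holomorphic map defined on $\mathbb C$. Its *action* is the period of its asymptotic orbit. Write $\operatorname{pr}:\mathbb R\times M\to M$ for the projection.

**Definition.** A plane $v$ in $\mathbb R\times M$ asymptotic to $\gamma^p$ is **free** if $\operatorname{pr}\circ v$ misses $\gamma$.

We use the following known facts.

**(H1)** [BEHWZ], [CW, §2.3]. A sequence of planes asymptotic to a fixed orbit has a subsequence converging to a stable building. The building has no nodes. Each component is a punctured sphere with exactly one positive puncture, and the lowest level consists of planes. The action at the positive puncture of a component is at least the total action at its negative punctures.

**(H2)** Intersections of connected holomorphic curves with different images are isolated and positive. They therefore persist under $C^\infty_{\rm loc}$-small perturbations.

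**(H3)** [Sie, Theorems 2.4 and 2.6]. A somewhere injective plane is free if and only if its projection is an embedding. In that case the projection is transverse to the Reeb field. Two such planes with the same asymptotic orbit, and the same asymptotic winding relative to a framing of that orbit, have disjoint projections or differ by translation and reparametrization.

**(H4)** [HWZ1]. In a trivialization of $v^*\xi$, the asymptotic winding of a plane satisfies $1\le\operatorname{wind}_\infty(v)\le\lfloor\mu_{CZ}/2\rfloor$. It equals 1 exactly when $\operatorname{pr}\circ v$ is an immersion transverse to the Reeb field.

**(H5)** [Hr, Theorem 2.3]. Let $v$ be an embedded plane with simple asymptotic orbit, $\operatorname{wind}_\infty(v)=1$ and $\mu_{CZ}\ge3$. The nearby planes with the same orbit and these properties form a two-parameter family foliating a neighbourhood of $v$.

**Lemma 2.1.** *Let $v$ be a somewhere injective free plane asymptotic to $\gamma^p$. Then $\gamma$ is a $p$-Hopf orbit and $\phi(\gamma)\ge0$. If $\phi(\gamma)=0$, then $p\le2$. Any two free planes asymptotic to $\gamma^p$ have disjoint or equal projections.*

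*Proof.* By (H3) and (H4), $\operatorname{pr}\circ v$ is an embedding and $\operatorname{wind}_\infty(v)=1$. Truncate it at a small tubular neighbourhood of $\gamma$ and join the boundary radially to $\gamma$. This gives a $p$-disk with $\operatorname{wind}=1$. By (H4), $\mu_{CZ}\ge2$, so $\phi\ge0$.

If $\phi=0$, then $\theta_\tau=c/p$ in lowest terms. Nondegeneracy makes $\theta_\tau$ irrational or a multiple of $1/2$, so $p\le2$.

Every free plane asymptotic to $\gamma^p$ is somewhere injective, because $\gamma$ has order $p$. Its asymptotic winding relative to $\tau$ is $-p\ell_\tau$. The last claim now follows from (H3). ∎

## 3. Disjoint planes break into free planes

**Lemma 3.1.** *Let $u_k$ be planes asymptotic to a fixed orbit and converging to a building. Assume one of the following.*

*(i) The $u_k$ are pairwise disjoint planes in $\overline W$, and the building has a lower level.*

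*(ii) The $u_k$ are free planes in $\mathbb R\times M$.*

*Then every plane $v$ in the lowest level is free.*

*Proof.* We first find a simple orbit $\gamma$, an integer $m\geq1$ and disks $\Delta_k\subset\mathbb C$ with two properties.

- (P1) The image $u_k(\Delta_k)$ lies in $\mathbb R\times M$, and the loops $\operatorname{pr}\circ u_k|_{\partial\Delta_k}$ converge uniformly to $\gamma^m$. After translation and reparametrization, $u_k|_{\Delta_k}$ converges to $v$ in $C^\infty_{\rm loc}$.
- (P2) The plane $v$ misses $\mathbb R\times\gamma$.

In case (ii), take $\gamma^m$ to be the asymptotic orbit of the $u_k$, and take large disks $\Delta_k$. Then (P2) follows from (H2).

In case (i), follow positive punctures upward from $v$ until reaching a negative puncture of a main-level component $v_0$. Let $\gamma^m$ be the orbit at this puncture. Let $\Delta_k$ be the disk cut off by a circle in the corresponding neck of $u_k$. It is mapped into the negative end, and (P1) holds.

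Each $u_k$ is disjoint from $v_0$. Indeed, their images differ, since $v_0$ has a negative puncture. So an intersection would persist to an intersection of $u_k$ with $u_l$ for large $l$.

Choose $c_k\to\infty$ so that the upward translates of $u_k|_{\Delta_k}$ by $c_k$ converge to $v$. The same translates of the end of $v_0$ converge to the cylinder over $\gamma^m$. If $v$ met this cylinder, (H2) would give an intersection of $u_k$ with $v_0$. This proves (P2).

Now let $v$ be asymptotic to $\beta^p$, with $\beta$ simple. If $\beta=\gamma$, we are done by (P2). Suppose $\beta\neq\gamma$. Both $\beta^p$ and $\gamma^m$ are contractible, and (P2) gives $\operatorname{lk}(\beta,\gamma)=0$. By (P1), for large $k$,
$$u_k|_{\Delta_k}\cdot(\mathbb R\times\beta)=m\operatorname{lk}(\gamma,\beta)=0 .$$
By positivity, $u_k(\Delta_k)$ misses $\mathbb R\times\beta$. By (H2), so does $v$. ∎

## 4. Planes in a cobordism to a lens space

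**Proposition 4.1.** *In the setting of Theorem A, let $\alpha$ be nondegenerate and let $a>A(X)$. Then $\mathbb R\times M$ contains a free plane of action at most $a$.*

*Proof.* **Step 1: a partial compactification.** Choose $a'$ large, with $a'/a$ irrational, so that $X$ lies in the interior of
$$E=\{\pi|z_1|^2/a+\pi|z_2|^2/a'\le1\}.$$
Enlarge $W$ by $(E\setminus X)/G$. By Stokes' theorem, $W$ is connected.

Identify the new convex boundary radially with $S^3/G$. Its Reeb flow is $(e^{2\pi it/a}z_1,e^{2\pi it/a'}z_2)$, which is nondegenerate. The simple orbit $e=\{z_2=0\}/G$ has period $a/n$.

On the positive end choose $J|_{\xi_{\rm std}}=i$. The map
$$(r,z)\mapsto(e^{2\pi r/a}z_1,\,e^{2\pi r/a'}z_2)$$
identifies that end biholomorphically with $(\mathbb C^2\setminus B)/G$, where $B$ is the open unit ball. Form $\widehat W$ by enlarging the end to $((\mathbb{CP}^1\times\mathbb C)\setminus B)/G$. Thus
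$$\widehat W=\overline W\cup S,\qquad S=(\{\infty\}\times\mathbb C)/G .$$

This is an almost complex orbifold, smooth away from $o=(\infty,0)$. Rational intersection numbers and $c_1$ are defined on it. Positivity of intersections also holds at $o$, as one sees in the local cover, where $J$ is integrable.

**Step 2: leaves.** For $|c|>1$, the sphere $\mathbb{CP}^1\times\{c\}$ embeds in $\widehat W$. Its rational homology class $F$ satisfies
$$F\cdot F=0,\qquad c_1(F)=2,\qquad F\cdot S=1 .$$
Call an embedded $J$-holomorphic sphere in $\widehat W\setminus\{o\}$ of class $F$ a *leaf*. Distinct leaves are disjoint.

By automatic transversality, an embedded holomorphic sphere of square zero has a neighbourhood foliated by such spheres [McD, HoLS]. So the union $U$ of all leaves is open.

Each leaf meets $S$ once, transversely. Near this point it lifts to a graph $z_2=h(1/z_1)$. Deleting the point therefore gives a plane in $\overline W$ asymptotic to $e^n$, of action $a$.

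We claim that leaves reach arbitrarily far into the negative end. Granting this, a sequence of distinct leaves converges to a building with a lower level. Lemma 3.1(i) and (H1) then prove the proposition.

**Step 3: the boundary of $U$.** Suppose instead that all leaves avoid $(-\infty,-C)\times M$ for some $C$. Let $x\in\overline W$ lie in $\overline U\setminus U$. Choose leaves $u_k$ through points converging to $x$.

The closed subset $\{|z_2|\ge2\}$ of the positive end is a union of leaves and does not contain $x$. So $u_k$ avoids it for large $k$.

A subsequence converges to a building with no lower levels. Its main level consists of planes $v_1,\dots,v_s$, possibly multiply covered, and one of them contains $x$. Since $|z_2|\le2$ on their ends, $v_i$ is asymptotic to some $e^{j_i}$. By (H1), $\sum j_i\le n$.

After precomposition with an $n$-fold cover, the end of $v_i$ lifts to $\mathbb C^2$. The functions $1/z_1$ and $z_2$ are bounded on this lift. By removal of singularities, $v_i$ extends to a holomorphic sphere in $\widehat W$, with the puncture mapped to $S$.

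The set $\mathcal V=\{1<|z_1|\le\infty\}/G$ is contractible. For large $k$, the sphere $u_k$ consists of disks uniformly close to large compact parts of the $v_i$, together with a remainder far up the positive end. This remainder lies in $\mathcal V$, because $|z_2|\le2$ on it. Since $H_2(\widehat W)\cong H_2(\widehat W,\mathcal V)$, we obtain
$$[v_1]+\dots+[v_s]=F.\tag{2}$$

Suppose some $v_i$ meets $S$ away from $o$. Then its end lifts to $\mathbb C^2$, so $n$ divides $j_i$, and hence $s=1$. The sphere $v_1$ lies in $\widehat W\setminus\{o\}$. It is somewhere injective because $v_1\cdot S=1$, and it is embedded by adjunction. So it is a leaf, contradicting $x\notin U$. Hence **every $v_i$ passes through $o$**.

**Step 4: the contradiction.** Fix one such $x$, and let $Z$ be the union of its spheres $v_i$. If there is no such $x$, let $Z=\emptyset$.

By Step 3, any other point of $\overline W\cap(\overline U\setminus U)$ lies on a holomorphic sphere $v'$ through $o$ that misses $\{|z_2|>2\}$. By (2),
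$$\sum_i v'\cdot v_i=v'\cdot F=0 .$$
But $v'$ meets every $v_i$ at $o$. Positivity forces $v'$ to have the same image as some $v_i$.

Thus $U$ meets $\overline W\setminus Z$ in a nonempty subset that is both open and closed. The set $\overline W\setminus Z$ is connected, since $Z$ is a finite union of curves. So $U\supset\overline W\setminus Z$. As $Z$ is compact, $U$ reaches arbitrarily far into the negative end. This is a contradiction. ∎

## 5. A free plane of least action

Let $\mathcal P(\gamma^p)$ be the space of free planes asymptotic to $\gamma^p$, modulo translation and reparametrization.

**Lemma 5.1.** *Let $\gamma$ be a $p$-Hopf orbit with $\phi(\gamma)>0$. Suppose $\mathcal P(\gamma^p)$ is nonempty and compact. Then $(M,\xi)$ is a standard lens space of order $p$, the projected planes are global surfaces of section, and every other simple closed orbit links $\gamma$ positively.*

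*Proof.* Write $M=L\#M'$ as in Section 2. Let $\widetilde M$ be the $p$-fold cover defined by $\pi_1M\to\pi_1L$. The preimage of $\gamma$ is a simple orbit $\tilde\gamma$. The free planes asymptotic to $\tilde\gamma$ are the lifts of those in $\mathcal P(\gamma^p)$, so they also form a compact space.

By Lemma 2.1 and (1), they have pairwise disjoint projections and $\mu_{CZ}\ge3$. The nearby planes given by (H5) have the same asymptotic winding, and hence intersection number zero with $\mathbb R\times\tilde\gamma$. So they are free too.

Therefore $\mathcal P(\tilde\gamma)$ is a closed 1-manifold, and the projections foliate an open subset of $\widetilde M\setminus\tilde\gamma$. By compactness this subset is also closed. So the projections are the fibres of a fibration $\widetilde M\setminus\tilde\gamma\to S^1$ transverse to the flow.

A half-trajectory staying in a compact subset of $\widetilde M\setminus\tilde\gamma$ crosses each fibre infinitely often. One that accumulates on $\tilde\gamma$ follows the linearized flow for arbitrarily long times. It also crosses each fibre infinitely often, because $\phi>0$. This gives the global sections and the positive linking.

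The sections are the disk pages of an open book supporting the lifted contact structure, so $\widetilde M$ is the tight 3-sphere, as in [HWZ2]. Since $\widetilde M$ is a connected sum of $p$ copies of $M'$, we get $M=L$. Finally, a universally tight lens space is standard [Hon]. ∎

**Proposition 5.2.** *In the setting of Proposition 4.1, there is a $p$-Hopf orbit $\gamma$ with $pT(\gamma)\le a$ and $\phi(\gamma)\ge0$. If $\phi(\gamma)>0$, the conclusions of Lemma 5.1 hold.*

*Proof.* The action spectrum is discrete, so there is a free plane of least action. It is somewhere injective, since otherwise it would cover a free plane of smaller action. Let $\gamma^p$ be its orbit. By Lemmas 2.1 and 5.1, it remains to show that $\mathcal P(\gamma^p)$ is compact.

Consider the limit building of a sequence in $\mathcal P(\gamma^p)$. By Lemma 3.1(ii), a plane in its lowest level is free. By minimality it has action $pT(\gamma)$, so it carries all the $d\alpha$-area of the building.

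Hence there is no other plane. Every other component is then a cylinder of zero $d\alpha$-area, and so is trivial. Stability excludes such components. The limit therefore lies in $\mathcal P(\gamma^p)$. ∎

## 6. Limits of Hopf orbits

In this section contact forms may be degenerate.

**Proposition 6.1.** *Let $\alpha_k\to\alpha$ in $C^\infty$ be contact forms for $\xi$. Let $\gamma_k$ be $p_0$-Hopf orbits of $\alpha_k$ converging to $\gamma^m$, where $\gamma$ is simple. Assume that either all $\phi(\gamma_k)=0$, or $M$ is a lens space and all $\phi(\gamma_k)\ge0$. Then $\gamma$ is a $p$-Hopf orbit for some $p\le p_0m$, and*
$$\lim\phi(\gamma_k)=m^2\phi(\gamma).\tag{3}$$
*If $\phi(\gamma)>0$, then $p=p_0$.*

*Proof.* If $m=1$, a small transverse isotopy takes $\gamma_k$ to $\gamma$, and rotation numbers are continuous. So assume $m\ge2$. Note that $\gamma$ is rationally nullhomologous.

**Step 1: $\gamma_k$ is a cable of $\gamma$.** This is a version of the virtual period argument of [CMY]. Choose coordinates $(t,z)\in\mathbb R/\mathbb Z\times D^2$ on a tubular neighbourhood $N$ of $\gamma$. They fix a framing, with associated numbers $\theta$ and $\ell$.

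After a time change, the flows are $\dot z=Y_k(t,z)$, where $Y_k\to Y$ and $Y(t,0)=0$. The orbit $\gamma_k$ is a solution $z_k\to0$ of least integer period $m$. Let $P$ be the time-one map of the linearized equation $\dot y=D_zY(t,0)y$. It has determinant 1.

For a proper divisor $d$ of $m$, put
$$\bar z_k(t)=\frac dm\sum_{j=0}^{m/d-1}z_k(t+jd),\qquad y_k=\frac{z_k-\bar z_k}{\|z_k-\bar z_k\|_\infty}.$$
We have $|z_k(t)-z_k(t+jd)|\le2\|z_k-\bar z_k\|_\infty$. The mean value theorem therefore gives
$$\dot y_k=D_zY(t,0)y_k+o(1).$$
A subsequence converges in $C^1$ to a nonzero $m$-periodic solution $y$ of the linearized equation. It satisfies $\sum_jP^{jd}y(0)=0$. So $P^d$ has an eigenvalue that is an $(m/d)$-th root of unity different from 1.

Taking $d=1$ shows that the eigenvalues $\omega^{\pm1}$ of $P$ satisfy $\omega^m=1$. Taking all proper divisors $d$ shows that $\omega$ has order exactly $m$. Thus $\theta=b/m$ with $\gcd(b,m)=1$.

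Now use $d=1$. The $m$ vectors $y(t+j)$ lie on distinct rays. For $m=2$ they are opposite, and for $m\ge3$ the map $P$ is conjugate to a rotation of order $m$. Subtracting $\bar z_k$ and rescaling are isotopies of closed braids. So is the radial projection of $y$ to a torus. Hence, for large $k$, the knot $\gamma_k$ is isotopic as a braid in $N$ to the $(m,b)$-cable of $\gamma$.

This braid has writhe $(m-1)b$. In the framing given by the coordinates, $\gamma_k$ therefore links its pushoff $m^2\ell+(m-1)b$ times. Its rotation number tends to $m\theta=b$. The sum tends to $m^2(\ell+\theta)$, which proves (3). In particular, $\phi(\gamma)\ge0$.

**Step 2: $\gamma$ has a $p$-disk.** We have $E(\gamma_k)=C\cup_{\partial N}E(\gamma)$. The cable space $C$ is Seifert fibred over an annulus with one exceptional fibre of order $m$. Both of its boundary tori are $\pi_1$-injective.

If $\partial N$ were $\pi_1$-injective in $E(\gamma)$, van Kampen's theorem would make $\partial E(\gamma_k)$ $\pi_1$-injective in $E(\gamma_k)$. This is false, since $\gamma_k$ has a $p_0$-disk. So $\gamma$ has a $p$-disk $f$, of some slope $(p,c)$, and $E(\gamma)=V\#M'$.

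The fibre of $C$ and the meridian of $V$ have intersection number
$$\Delta=pb-mc=pm\,\phi(\gamma)\ge0 .$$
If $\Delta\ge2$, then $C\cup V$ is Seifert fibred over a disk with two exceptional fibres. Its boundary is then $\pi_1$-injective, which is again a contradiction. So $\Delta\in\{0,1\}$.

Comparing orders in $H_1(M)$ gives $p_0=p/\gcd(p,m)$. Hence $p\le p_0m$.

**Step 3: the case $\Delta=1$.** Here $\gcd(p,m)=1$, so $p=p_0$. Also $\phi(\gamma)=1/(pm)>0$, so by (3) and our hypothesis $M$ is a lens space. Rotation numbers then do not depend on capping disks. By (1) and (3),
$$m\,\rho(\gamma^p;f)=\lim\rho(\gamma_k^p)=1+pm^2\phi(\gamma)=1+m .$$
Thus $\rho(\gamma^p;f)=1+p\phi(\gamma)$, and (1) gives $\operatorname{wind}(f)=1$.

**Step 4: the case $\Delta=0$.** Here $p=m$, $p_0=1$ and $\phi(\gamma)=0$. Attach a thin annulus to the disk of $\gamma_k$ to obtain a capping disk $g_k$ for $\gamma^p$. The rotation number $\rho(\gamma^p;g_k)$ is an integer, since $p\theta\in\mathbb Z$. It differs from $1+\phi(\gamma_k)$ by $o(1)$, so it equals 1 for large $k$.

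By (1), it suffices to find a $p$-disk in the relative homology class of $g_k$. The class $[g_k]-[f]$ is spherical. By the prime decomposition, spherical classes in $H_2(M)$ are generated by disjoint spheres $S_1,\dots,S_l$, one in each $S^1\times S^2$ summand of $M'$. We take them disjoint from $f$.

The surfaces $f,S_1,\dots,S_l$ are independent in $H_2(E(\gamma),\partial E(\gamma);\mathbb Z/2)$, so their complement is connected. We can therefore tube $f$, from either of its sides, to a parallel copy of $S_i$. This gives $p$-disks in both classes $[f]\pm[S_i]$, again disjoint from all the $S_j$. Repeating the operation, we reach $[g_k]$. ∎

## 7. Proof of Theorem A

We use the following case of [HS, Theorem 1.7], which allows degenerate forms.

**(HS)** On a standard lens space of order $p$, let $\gamma$ be a $p$-Hopf orbit with $\rho(\gamma^p)>1$. Suppose no closed orbit in $M\setminus\gamma$ is contractible in $M\setminus\gamma$. Then $\gamma$ binds a rational open book whose pages are disk-like global surfaces of section.

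Choose a sequence $\beta_j$ that is $C^1$-dense in the set of simple closed orbits of $\alpha$. Choose nondegenerate forms $\alpha_k=f_k\alpha$, with $f_k<1$ and $f_k\to1$ in $C^\infty$. We arrange that for $j\le k$, the form $\alpha_k$ has a closed orbit $\beta_{j,k}$ within $C^1$-distance $1/k$ of $\beta_j$.

To do so, first make $\beta_1,\dots,\beta_k$ nondegenerate by a small change in the transverse Hessian of the conformal factor along them. They then persist under a small rescaling and a sufficiently small generic perturbation.

Attaching $\{\log f_k\le r\le0\}\subset\mathbb R\times M$ to $W$ gives a Liouville cobordism from $(M,\alpha_k)$ to $(L(n,q),\alpha_X)$. Proposition 5.2 gives $p_k$-Hopf orbits $\gamma_k$ with
$$p_kT(\gamma_k)\le A(X)+1/k .$$
Periods have a uniform positive lower bound. After passing to a subsequence, $p_k=p_0$ is constant and $\gamma_k\to\gamma^m$. We may also assume that the numbers $\phi(\gamma_k)$ are all zero or all positive. In the second case, $(M,\xi)$ is a standard lens space of order $p_0$.

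By Proposition 6.1, $\gamma$ is a $p$-Hopf orbit with $\phi(\gamma)\ge0$, and
$$pT(\gamma)\le p_0mT(\gamma)\le A(X).$$
If $\phi(\gamma)=0$, then (a) holds.

Otherwise we are in the second case, and $p=p_0$. If $\beta_j$ is geometrically distinct from $\gamma$, then for large $k$,
$$m\operatorname{lk}(\gamma,\beta_j)=\operatorname{lk}(\gamma_k,\beta_{j,k})>0 .$$
By density, every simple closed orbit in $M\setminus\gamma$ is homotopic there to some $\beta_j$. So all closed orbits in $M\setminus\gamma$ link $\gamma$ positively, and (HS) gives (b). ∎

## 8. Cobordisms to the sphere

**Proof of Theorem B(2).** A $p$-disk with $p\ge2$ produces a lens summand. This proves the first assertion.

Suppose $(M,\xi)$ has a Liouville filling. Gluing it to the cobordism gives a Liouville filling of the standard sphere, which is diffeomorphic to $B^4$ [Gr, McD].

Suppose $M=L\#M'$ with $L$ a lens space of order at least 2. Since $\xi$ is tight, this is a contact connected sum [Co]. By [El], the filling is obtained by attaching a 1-handle to a filling of $L\sqcup M'$. So $L$ embeds smoothly in $B^4$, contradicting Hantzsche's theorem [Ha]. ∎

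**Proof of Corollary 3.** The domain bounded by the hypersurface lies in the interior of an ellipsoid $X$ with $A(X)<A$. The global Liouville form defining the contact form is $\lambda_0+dh$ for some function $h$. Cut off $h$ near $\partial X$. The hypersurface then has both a Liouville filling and a Liouville cobordism to $(\partial X,\alpha_X)$. Apply Theorem B(2). ∎

**Proof of Theorem B(1).** Assume there is no 1-Hopf orbit of index 2. Under this assumption, [CW] provides two facts.

- The structure $\xi$ is tight [CW, Theorem 1.2(2)].
- For generic $J$, there is a plane in $\mathbb R\times M$ with embedded projection, asymptotic to a simple orbit $\gamma$ of index 3. This is the conclusion of the proof of [CW, Theorem 1.1] in §6 of that paper.

By (H3), (H5) and (1), $\mathcal P=\mathcal P(\gamma)$ is a nonempty 1-manifold of planes of Fredholm index 2.

For generic $J$, a broken limit of such planes has exactly two nontrivial components, both of index 1 and with embedded projections [We, Theorem 2]. By (H1), these are a cylinder and a plane. The asymptotic orbit of the plane has index 2. By Lemma 2.1 and our assumption, this orbit is $\delta^2$ for a 2-Hopf orbit $\delta$. The projected plane closes up to a projective plane, and $\delta$ generates a free factor $\mathbb Z/2$ of $\pi_1M$.

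We now use the pairing of buildings from [CW, §6]. By gluing, the closure $\overline{\mathcal P}$ is a compact 1-manifold whose boundary points are these buildings. Each building has a distinct *twin*, with the same two levels and the other choice of gluing angle along $\delta^2$.

Planes obtained by gluing the twin have the same relative homology class. So they also have Siefring self-intersection number zero and embedded projection [CW, §2.4]. Thus the twin also belongs to $\overline{\mathcal P}$.

Let $\widetilde M\to M$ be the connected cover associated with the normal subgroup generated by all these orbits $\delta$. Fix a lift $\tilde\gamma$ of $\gamma$. Every element of $\overline{\mathcal P}$ projects to a disk in $M$ bounded by $\gamma$, and this disk has a unique lift bounded by $\tilde\gamma$. Each of the projective planes lifts homeomorphically. Hence twins lift to the same cylinder and the same plane.

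The lifted family is a compact 3-chain mod 2. Its boundary disks cancel in pairs, modulo the finite union $\Gamma$ of the lifted orbits involved. So it defines a class in
$$H_3(\widetilde M,\Gamma;\mathbb Z/2)=H_3(\widetilde M;\mathbb Z/2).$$

Take a point $x$ on one of the projected planes of $\mathcal P$. These planes are pairwise disjoint and foliate a neighbourhood of $x$. So the class has local degree 1 at one preimage of $x$, and local degree 0 at every other preimage. The local degree is constant on the connected manifold $\widetilde M$. Hence the cover is trivial.

Thus $\pi_1M$ is normally generated by free factors of order 2. By the Kurosh theorem, each such factor is conjugate to the fundamental group of a prime summand of $M$. By geometrization, $M$ is therefore a connected sum of $k\ge0$ copies of $\mathbb{RP}^3$.

Since $\xi$ is tight, it is the connected sum of the standard structures [Co, Hon], and so it is Stein fillable. Theorem B(2) forces $k=0$. There are then no orbits $\delta$, so $\mathcal P$ is compact. Lemma 5.1 finishes the proof. ∎

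## 9. Proof of Theorem C

We use circle-invariant contact forms, in the manner of Lutz. Let $H$ be a function and $\beta$ a 1-form on an oriented surface. On its product with a circle, $H\,d\vartheta+\beta$ is a contact form provided that
$$H\,d\beta+\beta\wedge dH>0.\tag{4}$$

**Construction.** On the annulus $Q=(\mathbb R/2\pi\mathbb Z)\times[0,2\pi]$, put
$$H=(2+\cos x)\sin y,\qquad\beta_0=\cos y\,dx .$$
Then $d\beta_0=\sin y\,dx\wedge dy$, and the left side of (4) equals $(2+\cos x)\,dx\wedge dy$.

The function $H$ has four critical points: extrema with values $\pm3$, and saddles with values $\pm1$. Level circles with $|H|<1$ are essential in $Q$. Each level circle with $1<|H|<3$ bounds a disk containing one extremum and no other critical point.

Let $\Sigma\to Q$ be a cyclic $p$-fold cover, totally branched over the four critical points. Pull back $H$ and $\beta_0$. Near each branch point, choose a coordinate $\zeta$ in which the deck group acts by rotations. Add to $\beta_0$ the form
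$$\pm\varepsilon\,\chi(|\zeta|)\,|\zeta|^2\,d\arg\zeta .$$
Here $\chi$ is a cutoff with small support, equal to 1 near 0, and the sign is that of $H$.

The added form restores strict positivity in (4) near $\zeta=0$. Elsewhere it is a small perturbation. So for small $\varepsilon>0$, the resulting invariant form $\beta$ satisfies (4). For the same reason, $d\beta\ne0$ wherever $H\ne0$.

In $\Sigma\times S^1$, collapse each circle over $\partial\Sigma$ to a point. Near the boundary, use polar coordinates $(r,\vartheta)$ with $y=r^2$ or $y=2\pi-r^2$. In these coordinates $H\,d\vartheta+\beta$ is a smooth contact form.

The group $\mathbb Z/p$ acts freely, by deck transformations combined with rotation of $\vartheta$ through $2\pi/p$. Let $(M,\alpha)$ be the quotient, and let $\Pi:M\to Q$ be the projection.

The disk $\Pi^{-1}(\{\pi/2\}\times[0,\pi])$ is tangent to $\xi$ along its boundary. So $\xi$ is overtwisted, and it has a Stein cobordism to $(S^3,\xi_{\rm std})$ by [EH].

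**Closed orbits.** Since $\iota_{\partial_\vartheta}d\alpha=-dH$, the Reeb field preserves $H$. It is tangent to the fibres only over critical points.

Every regular fibre bounds a disk, namely the preimage of an arc to $\partial Q$ that avoids the branch points. So each of the four exceptional fibres has a $p$-disk, and has order $p$.

Any other simple closed orbit $\kappa$ projects with nonzero degree onto a regular level circle. If that circle is essential, then $\kappa$ has infinite order in $H_1(M)$, so it has no $p'$-disk.

Otherwise the circle bounds a disk $D$ around an extremum, and $\kappa$ lies on the boundary of the solid torus $N=\Pi^{-1}(D)$. As above, the exterior of $N$ is $V\#M'$, where the meridian of the solid torus $V$ is the regular fibre. The union $L=N\cup V$ is a lens space of order $p$.

The curve $\kappa$ is not a meridian of $V$, because its projection has nonzero degree. It is not a meridian of $N$ either, because $d\beta\ne0$ makes the Reeb field transverse to the meridian disks $\{\vartheta=\text{const}\}$.

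So the exterior of $\kappa$ in $L$ is Seifert fibred over a disk, with at most two exceptional fibres. If it has two, its boundary is $\pi_1$-injective, and $\kappa$ has no $p'$-disk in $M$. If it has fewer, it is a solid torus. Then $\kappa$ generates $H_1(L)$ and has order $p$. ∎
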